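\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}

\title[Integral of scalar curvature]{The sharp Cohn-Vossen inequality in every dimension for manifolds with small volume ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be complete and non-compact, with non-negative sectional curvature and zero asymptotic volume ratio. We prove in every dimension that $\lim_{r\to\infty} r^{2-n}\int_{B_r}R\leq 4\pi\omega_{n-2}$, unless $M$ splits off a $2$-sphere. When the soul is a point, equality holds exactly if $M$ splits off $\R^{n-3}$. The inequality of Xu with constant $8\pi\omega_{n-2}$, previously known for $n\leq 6$, is extended to all dimensions when the asymptotic volume ratio is small.
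\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cohn-Vossen \cite{CV}, the scalar curvature $R$ of a complete non-compact surface with non-negative curvature has integral at most $4\pi$. In search of an analogue in dimension $n$, Yau \cite[Problem 9]{Yau} asked whether $r^{2-n}\int_{B_r(p)}R$ stays bounded when $Rc\geq 0$. Xu \cite{Xu1} obtained a bound of this kind on non-parabolic $3$-manifolds, with a weight built from the Green function.

Yau's question was answered in 2026. Hao and Zhu \cite{HZ}, Xu \cite{Xu2} and Cheng \cite{Cheng} found counterexamples, whereas the bound holds under maximal volume growth \cite{Xu4,HHL}. So the failure is caused by volume collapse at infinity.

If the sectional curvature satisfies $K\geq 0$, there is no such failure. Petrunin \cite{Pet2} proved that every ball in a complete $n$-manifold with $K\geq0$ satisfies
\begin{align}
\int_{B_r(x)}R\leq C(n)\,r^{n-2}. \label{petrunin}
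\end{align}
What is missing from a true Cohn-Vossen inequality is the constant. Let $\omega_n$ be the volume of the unit ball of $\R^n$. For a complete non-compact $M^n$ with $K\geq 0$ put
\begin{align}
\mathrm{L}_M=\lim_{r\to\infty}\frac{1}{r^{n-2}}\int_{B_r(p)}R,\qquad \mathrm{V}_M=\lim_{r\to\infty}\frac{\Vol(B_r(p))}{\omega_nr^n}. \nonumber
\end{align}
The second limit is the \textbf{asymptotic volume ratio}, and the first exists by \cite{Xu3}. In the same paper Xu showed that for $3\leq n\leq 6$,
\begin{align}
\mathrm{L}_M\leq 8\pi\omega_{n-2}(1-\mathrm{V}_M), \label{xu 8pi}
\end{align}
and that if the soul of $M$ is a point, then
\begin{align}
\mathrm{L}_M\leq 4\pi\omega_{n-2}(1-\mathrm{V}_M). \label{xu 4pi}
\end{align}
For $n=3$, (\ref{xu 4pi}) is an identity \cite{Xu3,Hu}. The proof for $n\leq 6$ uses the Chern--Gauss--Bonnet formula. The terms of that formula of degree three or more in the curvature have no sign under $K\geq0$, and the following has remained open.

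\begin{question}\label{ques}
Do (\ref{xu 8pi}) and (\ref{xu 4pi}) hold for $n\geq 7$? Which manifolds attain equality in (\ref{xu 4pi})?
\end{question}

In arbitrary dimension, Xu \cite{Xu3} proved (\ref{xu 4pi}) when $M$ has a pole, and (\ref{xu 8pi}) when the soul has positive dimension. Hu and Zhang \cite{HuZ} treated convex hypersurfaces of Euclidean space.

In this note we answer Question \ref{ques} for all manifolds that do not have maximal volume growth. Manifolds are connected and without boundary, products are Riemannian products, and $S^2$ denotes a $2$-sphere with any metric of non-negative curvature.

\begin{theorem}\label{thm main}
Let $M^n$, $n\geq 4$, be complete and non-compact, with $K\geq 0$ and $\mathrm{V}_M=0$.
\begin{enumerate}
\item We have
\begin{align}
\mathrm{L}_M\leq 4\pi\omega_{n-2}, \nonumber
\end{align}
unless $M=S^2\times N^{n-2}$ with $\mathrm{V}_N>\frac12$. In that case $\mathrm{L}_M=8\pi\omega_{n-2}\mathrm{V}_N$.
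\item If the soul of $M$ is a point, then $\mathrm{L}_M=4\pi\omega_{n-2}$ if and only if $M=N^3\times\R^{n-3}$.
\end{enumerate}
\end{theorem}

The bound is stable when the volume ratio becomes positive.

\begin{theorem}\label{thm small}
For $n\geq4$ and $\epsilon>0$ there is $v(n,\epsilon)>0$ such that every complete $M^n$ with $K\geq0$ and $0<\mathrm{V}_M\leq v(n,\epsilon)$ satisfies $\mathrm{L}_M\leq(4\pi+\epsilon)\omega_{n-2}$.

Consequently there is $v(n)>0$ such that (\ref{xu 8pi}) holds whenever $0\leq\mathrm{V}_M\leq v(n)$. In this range equality holds if and only if $M=S^2\times\R^{n-2}$.
\end{theorem}

We do not settle all of Question \ref{ques}. For $n\geq 7$, we prove neither (\ref{xu 4pi}) for $\mathrm{V}_M>0$ nor (\ref{xu 8pi}) for $\mathrm{V}_M>v(n)$.

The proof uses the Gauss--Bonnet theorem only on surfaces, which is why there is no restriction on $n$. We bound the density of the scalar curvature measure on the asymptotic cone. If the cone has dimension $n-1$, the measure lives on its boundary and has density at most $4\pi$, and the area of that boundary has a sharp bound. If the cone has dimension $n-2$, the density can be $8\pi$. But then either the soul is a $2$-sphere, or the cone has at most half of the Euclidean volume.

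The reduction to two-dimensional level sets follows \cite{Pet2,Xu1}. Controlling products of Hessians of almost convex functions by the Bochner formula is in the spirit of Lebedeva and Petrunin \cite{LP}, who studied non-collapsed limits. Alesker's conjectures on intrinsic volumes \cite{Ale} predict that under collapse the densities are Euler characteristics of fibers. We need and prove only upper bounds for them.

\section{The estimates of splitting functions and their level sets}

From now on $n\geq4$, and $C$ denotes a constant depending only on $n$. In this section $(M_i^n,x_i)$ is a sequence of complete manifolds with $K\geq0$. It converges in the pointed Gromov--Hausdorff sense to $(Z,0)$, where $Z$ is one of
\begin{align}
\R^{n-1},\qquad \R^{n-2},\qquad \R^{n-2}\times[0,\infty). \nonumber
\end{align}
We write $z\in\R^j$ for the coordinate on the Euclidean factor, and $t$ for the coordinate on $[0,\infty)$ when that factor is present. We abbreviate $B_r=B_r(x_i)$ and usually omit the index $i$. Each $o(1)$ tends to $0$ uniformly as $i\to\infty$.

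\begin{lemma}\label{lem functions}
There are numbers $\epsilon=\epsilon_i\to0$, smooth maps $u=(u^1,\dots,u^j)$ and smooth functions $w$ on $B_{50}$, such that $u$ converges uniformly to $z$ and
\begin{align}
|\langle\nabla u^a,\nabla u^b\rangle-\delta_{ab}|\leq\epsilon,\qquad |\nabla w|\leq\epsilon,\qquad -Q\leq\nabla^2u^a\leq Q, \label{splitting}
\end{align}
where $Q=\nabla^2w+\epsilon g$.

If $Z$ is the half-space, there are also smooth functions $v$ on $B_{50}$ converging uniformly to $t$, with $|\nabla v|\leq2$ and $\nabla^2v\geq-\epsilon g$. Wherever $v\geq\frac12$, the component of $\nabla v$ in $\ker du$ has length at least $\frac12$.
\end{lemma}

\begin{proof}
Let $e$ be one of the vectors $\pm e_1,\dots,\pm e_j$, or $\partial_t$ if $Z$ is the half-space. For large $T$ choose $q_i\in M_i$ converging to $Te$. By Hessian comparison, the $1$-Lipschitz function $T-d(q_i,\cdot)$ has Hessian at least $-\frac2Tg$ on $B_{70}$ in the barrier sense. The smoothing of Greene and Wu \cite{GW} gives a smooth function $f_e$ on $B_{60}$, within $\frac1T$ of it, with
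\begin{align}
|\nabla f_e|\leq1+\frac1T,\qquad \nabla^2f_e\geq-\frac3Tg. \nonumber
\end{align}
If $T=T_i\to\infty$ slowly enough, then $f_e$ converges uniformly to the linear function $\langle e,\cdot\rangle$. Set
\begin{align}
u^a=f_{e_a},\qquad w=\sum_a(f_{e_a}+f_{-e_a}),\qquad v=f_{\partial_t}. \nonumber
\end{align}
The Hessian inequalities hold as soon as $\epsilon\geq(6j+3)/T$.

Along any unit speed geodesic $\gamma$ starting in $B_{50}$, and for $\frac18\leq\ell\leq2$,
\begin{align}
\langle\nabla f_e,\gamma'(0)\rangle\leq\frac{f_e(\gamma(\ell))-f_e(\gamma(0))}{\ell}+o(1). \label{slope}
\end{align}
Add this inequality for $e_a$ and $-e_a$. Since $\gamma'(0)$ is arbitrary, we get $\nabla f_{e_a}+\nabla f_{-e_a}=o(1)$, and so $\nabla w=o(1)$.

Let $x\in B_{50}$ be close to $\zeta\in Z$. Let $\xi$ be the initial direction of a minimizing geodesic from $x$ to a point close to $\zeta-e_a$. By (\ref{slope}), $\langle\nabla u^a,\xi\rangle\leq-1+o(1)$, hence $\nabla u^a=-\xi+o(1)$. For $b\neq a$, (\ref{slope}) gives $\langle\nabla f_{\pm e_b},\xi\rangle\leq o(1)$, hence $\langle\nabla u^b,\xi\rangle=o(1)$. This proves (\ref{splitting}).

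If $v(x)\geq\frac12$, aim instead at a point close to $\zeta-\frac14\partial_t$. The same argument gives $\nabla v=-\xi+o(1)$ and $\langle\nabla u^a,\xi\rangle=o(1)$ for all $a$. This proves the last statement.
\end{proof}

For symmetric tensors put $\sigma_2(A,B)=\frac12(\tr A\tr B-\tr AB)$ and $\sigma_2(A)=\sigma_2(A,A)$. This pairing is non-negative on non-negative tensors. If $-Q\leq A,B\leq Q$, expanding $\sigma_2(Q+A,Q\pm B)+\sigma_2(Q-A,Q\mp B)\geq0$ gives
\begin{align}
|\sigma_2(A,B)|\leq\sigma_2(Q). \label{mixed}
\end{align}

\begin{lemma}\label{lem integral}
The functions of Lemma \ref{lem functions} satisfy
\begin{align}
\int_{B_{20}}\Big(\tr Q+\sigma_2(Q)+\sum_aRc(\nabla u^a,\nabla u^a)\Big)\leq C\epsilon\Big(\Vol(B_{50})+\int_{B_{50}}R\Big). \label{integral}
\end{align}
In particular the left side tends to $0$.
\end{lemma}

\begin{proof}
We have $Q\geq0$ and $\tr Q=\Delta w+n\epsilon$. Integrating against a Lipschitz cutoff function gives
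\begin{align}
\int_{B_{40}}\tr Q\leq C\epsilon\Vol(B_{50}). \nonumber
\end{align}
For smooth $f$ and Lipschitz $\varphi$ with compact support, the Bochner formula gives
\begin{align}
\int\varphi\,Rc(\nabla f,\nabla f)=2\int\varphi\,\sigma_2(\nabla^2f)+\int(\Delta f\cdot g-\nabla^2f)(\nabla\varphi,\nabla f). \label{bochner}
\end{align}
First take $f=w$, with $\varphi$ equal to $1$ on $B_{30}$ and supported in $B_{40}$. We have $|\nabla^2w|\leq C(\tr Q+\epsilon)$ and $\sigma_2(Q)\leq\sigma_2(\nabla^2w)+C\epsilon(\tr Q+\epsilon)$. Therefore
\begin{align}
\int_{B_{30}}\sigma_2(Q)\leq\epsilon^2\int_{B_{40}}R+C\epsilon\int_{B_{40}}(\tr Q+\epsilon). \nonumber
\end{align}
Next take $f=u^a$, with $\varphi$ equal to $1$ on $B_{20}$ and supported in $B_{30}$. By (\ref{splitting}) and (\ref{mixed}),
\begin{align}
\int_{B_{20}}Rc(\nabla u^a,\nabla u^a)\leq C\int_{B_{30}}\big(\sigma_2(Q)+\tr Q\big). \nonumber
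\end{align}
These three estimates give (\ref{integral}). Its right side tends to $0$ by volume comparison and (\ref{petrunin}).
\end{proof}

\begin{cor}\label{cor reduction}
If $Z=\R^{n-1}$, then
\begin{align}
\int_{B_1}R\leq C\epsilon\Big(\Vol(B_{50})+\int_{B_{50}}R\Big). \label{codim one}
\end{align}
In the other two cases the level sets of $u$ are surfaces, and their Gauss curvature $K_u$ satisfies
\begin{align}
\int_{B_{20}}|R-2K_u|\to0. \label{gauss}
\end{align}
\end{cor}

\begin{proof}
Let $\Pi=\ker du$, and let $P$ be the trace of $Rc$ over $\Pi^\perp$. By (\ref{splitting}), $P\leq2\sum_aRc(\nabla u^a,\nabla u^a)$. If $\dim\Pi=1$, then $K\geq0$ implies $R\leq2P$, and (\ref{codim one}) follows.

If $\dim\Pi=2$, then $K\geq0$ implies $0\leq R-2K(\Pi)\leq2P$. Let $(G_{ab})$ be the inverse of the matrix $(\langle\nabla u^a,\nabla u^b\rangle)$. The level set has second fundamental form
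\begin{align}
\mathrm{II}=-\sum_{a,b}G_{ab}\,\nabla^2u^a|_\Pi\otimes\nabla u^b. \label{second form}
\end{align}
The Gauss equation, together with (\ref{mixed}) applied on $\Pi$, gives
\begin{align}
|K_u-K(\Pi)|=\Big|\sum_{a,b}G_{ab}\,\sigma_2\big(\nabla^2u^a|_\Pi,\nabla^2u^b|_\Pi\big)\Big|\leq C\det(Q|_\Pi)\leq C\sigma_2(Q). \nonumber
\end{align}
Now (\ref{gauss}) follows from Lemma \ref{lem integral}.
\end{proof}

To apply the Gauss--Bonnet theorem we need to connect points inside a level set.

\begin{lemma}\label{lem paths}
Let $|z|\leq5$. A point of $B_{20}$ where $u=z+o(1)$ lies within $o(1)$ of $u^{-1}(z)$. Any two points of $u^{-1}(z)\cap B_{10}$ are joined by a path in $u^{-1}(z)$ which lies within $o(1)$ of a minimizing geodesic between them.
\end{lemma}

\begin{proof}
If $u(x)$ is close to $z$, lift the segment from $u(x)$ to $z$ to a curve starting at $x$ and orthogonal to $\ker du$. Its endpoint $\pi(x)\in u^{-1}(z)$ depends continuously on $x$, and $d(x,\pi(x))\leq2|u(x)-z|$. This proves the first statement.

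A segment in $Z$ whose endpoints have the same $z$-coordinate has constant $z$-coordinate. Hence $u=z+o(1)$ along a minimizing geodesic $\gamma$ between two points of $u^{-1}(z)\cap B_{10}$. The required path is $\pi\circ\gamma$.
\end{proof}

\section{Integral of the scalar curvature by reduction to surfaces}

We keep the setting of Section 2 for the next two propositions. When $Z=\R^{n-2}$, put $U_s=\{|u|<s\}\cap B_{10}$. Since $|u|=d(x_i,\cdot)+o(1)$, the map $u$ is a proper submersion from $U_5$ to a Euclidean ball. So it is a trivial bundle. Its fiber $F_i$ is a closed surface, which is connected by Lemma \ref{lem paths}.

\begin{prop}\label{prop closed}
If $Z=\R^{n-2}$, then $\int_{B_1}R\leq4\pi\omega_{n-2}\,\chi(F_i)+o(1)$.
\end{prop}

\begin{proof}
The Jacobian $J$ of $u$ is $1+o(1)$, and $B_1\subset U_\lambda$ for some $\lambda=1+o(1)$. By (\ref{petrunin}), (\ref{gauss}), the coarea formula and the Gauss--Bonnet theorem,
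\begin{align}
\int_{B_1}R\leq\int_{U_\lambda}2K_uJ+o(1)=4\pi\chi(F_i)\,\omega_{n-2}\lambda^{n-2}+o(1). \nonumber
\end{align}
In particular $0\leq\chi(F_i)\leq2$ for large $i$, and the claim follows.
\end{proof}

\begin{prop}\label{prop disc}
If $Z=\R^{n-2}\times[0,\infty)$, then $\int_{B_1}R\leq4\pi\omega_{n-2}+o(1)$.
\end{prop}

\begin{proof}
For $|z|\leq2$ and $2\leq s\leq3$, let $F_{z,s}=\{u=z,\ v\leq s\}\cap B_{10}$. This is a compact surface contained in $B_5$, with smooth boundary $\{v=s\}$.

It is connected. Indeed, $v$ has no critical point on $F_{z,s}\cap\{v\geq\frac12\}$, so its downward gradient flow on the surface joins every point to $\{v\leq1\}$. A minimizing geodesic of $M_i$ between two points of $F_{z,s}\cap\{v\leq1\}$ stays in $\{v\leq1+o(1)\}$. By Lemma \ref{lem paths}, the two points are joined within $F_{z,s}$.

Its boundary is not empty. By Lemma \ref{lem paths} it contains a point close to $(z,\frac32)$, so the maximum of $v$ on it cannot be an interior critical point. We conclude that $\chi(F_{z,s})\leq1$.

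Let $\tau$ be a unit tangent vector of the boundary, and let $\nabla^Tv$ be the tangential gradient of $v$. By Lemma \ref{lem functions} and (\ref{second form}), the geodesic curvature of the boundary is
\begin{align}
\frac{\nabla^2v(\tau,\tau)+\langle\nabla v,\mathrm{II}(\tau,\tau)\rangle}{|\nabla^Tv|}\geq-C(\epsilon+\tr Q). \nonumber
\end{align}
The Gauss--Bonnet theorem now gives
\begin{align}
\int_{F_{z,s}}2K_u\leq4\pi+C\int_{\partial F_{z,s}}(\epsilon+\tr Q). \nonumber
\end{align}
Choose $\lambda=1+o(1)$ with $B_1\subset\{|u|<\lambda,\ v\leq2\}$, and integrate over $|z|<\lambda$ and $s\in[2,3]$. By the coarea formula and Lemma \ref{lem integral}, the right side becomes $4\pi\omega_{n-2}+o(1)$. By the coarea formula, (\ref{gauss}), (\ref{petrunin}) and $R\geq0$, the left side becomes at least $\int_{B_1}R-o(1)$.
\end{proof}

We now pass to cones. We use the basic theory of Alexandrov spaces \cite{BGP} and the following three results. Here $\Hm^d$ is Hausdorff measure and $\Sph^d$ is the unit round sphere.
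\begin{enumerate}
\item[(A1)] In an Alexandrov space, the points whose tangent cone does not split off $\R^{l+1}$ form a countably $l$-rectifiable set \cite{LN}.
\item[(A2)] If $\Sigma$ has dimension $d\geq2$ and curvature $\geq1$, then $\Hm^{d-1}(\partial\Sigma)\leq\Hm^{d-1}(\Sph^{d-1})$ \cite[3.3.5]{Pet1}. If equality holds, then $\Sigma$ is a join $\Sph^{d-2}*[0,\alpha]$ with $0<\alpha\leq\pi$ \cite{GP}. In particular the cone over $\Sigma$ then splits off $\R^{d-1}$.
\item[(A3)] Let $\Sigma$ have dimension $d\geq1$, curvature $\geq1$, radius at most $\frac\pi2$ and volume $\frac12\Hm^d(\Sph^d)$. Then $\Sigma$ is a closed hemisphere whose boundary is glued to itself by an isometric involution, possibly the identity \cite{LR}. (For $d=1$ it is an interval or a circle of length $\pi$.) So the cone over $\Sigma$ is $(\R^m/\{\pm1\})\times\R^{d+1-m}$ for some $m\geq1$.
\end{enumerate}

We call a sequence $(M_i^n,p_i)$ of complete non-compact manifolds with $K\geq0$ a \textbf{collapsing conical sequence of mass $L$} if it has these three properties.
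\begin{itemize}
\item It converges to the Euclidean cone $(X,o)$ over a space $\Sigma$, and $\dim X<n$.
\item For each $s>0$ we have $\int_{B_s(p_i)}R\to Ls^{n-2}$.
\item The function $d(p_i,\cdot)$ has no critical point outside $B_{1/2}(p_i)$.
\end{itemize}
Critical points are meant in the sense of Grove and Shiohama; see \cite{Grove}. On a complete manifold with $K\geq0$, the critical points of $d(p,\cdot)$ lie in a compact set. So if $\mathrm{V}_M=0$, the rescalings $(r_i^{-1}M,p)$ with $r_i\to\infty$ form such a sequence, of mass $\mathrm{L}_M$, and $X$ is the asymptotic cone of $M$.

Let $\mu_i=R\,d\Vol$ on $M_i$. By (\ref{petrunin}) a subsequence converges weakly to a measure $\mu$ on $X$, with
\begin{align}
\mu(B_1(o))=L,\qquad \mu(B_r(x))\leq Cr^{n-2}. \label{morrey}
\end{align}
In particular $\mu$ vanishes on sets of zero $\Hm^{n-2}$-measure. Define
\begin{align}
\Theta(x)=\varlimsup_{r\to0}\frac{\mu(B_r(x))}{\omega_{n-2}r^{n-2}}. \nonumber
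\end{align}
Let $E\subset X$ be a countably $(n-2)$-rectifiable Borel set of finite measure. Then
\begin{align}
\mu(E)\leq\Big(\sup_E\Theta\Big)\cdot\Hm^{n-2}(E). \label{density}
\end{align}
Indeed, $\Hm^{n-2}|_E$ has density $1$ almost everywhere \cite{Kir}, so the Vitali covering theorem applies to it, and $\mu|_E$ is absolutely continuous with respect to it.

Given $x\in X$, choose $x_i\to x$ and radii $r_l\to0$ that realize $\Theta(x)$. Whenever each index $i_l$ is large enough in terms of $l$, we have
\begin{align}
(r_l^{-1}M_{i_l},x_{i_l})\to T_xX,\qquad \omega_{n-2}\Theta(x)\leq\varliminf_{l\to\infty}r_l^{2-n}\mu_{i_l}\big(B_{r_l}(x_{i_l})\big). \label{blow up}
\end{align}
We call this a \textbf{blow-up at $x$}. The point $x$ is \textbf{regular} if its tangent cone $T_xX$ is Euclidean.

\begin{prop}\label{prop cone}
Consider a collapsing conical sequence of mass $L$.
\begin{enumerate}
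\item If $\dim X\leq n-3$, then $L=0$.
\item If $\dim X=n-1$, then $L\leq4\pi\omega_{n-2}$, and equality implies that $X$ splits off $\R^{n-3}$.
\item If $\dim X=n-2$, then $L\leq\Theta_*\,\omega_{n-2}\,\beta$ and $\Theta_*\leq8\pi$. Here $\Theta_*$ is the supremum of $\Theta$ over the regular points, and
\begin{align}
\beta=\frac{\Hm^{n-3}(\Sigma)}{\Hm^{n-3}(\Sph^{n-3})}\leq1. \nonumber
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from (\ref{morrey}). In part (3), the non-regular points are $\mu$-null by (A1). Proposition \ref{prop closed} and (\ref{blow up}) give $\Theta_*\leq8\pi$, and (\ref{density}) gives the bound on $L$.

Now let $\dim X=n-1$. We claim that at each regular point $x$,
\begin{align}
\mu(B_r(x))\leq100^{-n}\mu(B_{100r}(x))\qquad\text{for all small }r. \label{decay}
\end{align}
Suppose that this fails along $r_l\to0$, and put $m_l=\mu(B_{r_l}(x))>0$. Since $\dim X<n$, the volumes of balls of fixed radius in $M_i$ tend to $0$. So we can choose $x_i\to x$ and $i=i_l$ so large that $(r_l^{-1}M_i,x_i)\to\R^{n-1}$ and
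\begin{align}
\mu_i(B_{r_l}(x_i))\geq\frac{m_l}2,\qquad \mu_i(B_{50r_l}(x_i))\leq2\cdot100^nm_l,\qquad \frac{\Vol(B_{50r_l}(x_i))}{r_l^2}\leq m_l. \nonumber
\end{align}
After rescaling, (\ref{codim one}) gives $m_l\leq C\epsilon_lm_l$ with $\epsilon_l\to0$. This contradiction proves (\ref{decay}).

By iteration, $\mu(B_r(x))=O(r^n)$ at each regular point. Since $\Hm^n(X)=0$, the regular set is $\mu$-null. By (A1), $\mu$ is therefore concentrated on the set of points whose tangent cone is $\R^{n-2}\times[0,\infty)$. This set is countably $(n-2)$-rectifiable and lies in the cone over $\partial\Sigma$. On it $\Theta\leq4\pi$, by Proposition \ref{prop disc} and (\ref{blow up}). From (\ref{density}) and (A2) we get
\begin{align}
L\leq\frac{4\pi}{n-2}\Hm^{n-3}(\partial\Sigma)\leq\frac{4\pi}{n-2}\Hm^{n-3}(\Sph^{n-3})=4\pi\omega_{n-2}. \nonumber
\end{align}
The equality statement also follows from (A2).
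\end{proof}

When $\dim X=n-2$ we must recover a factor $2$. Call $\Sigma$ \textbf{small} if it is the image of a subset of a closed hemisphere of $\Sph^{n-3}$ under a $1$-Lipschitz map. A small $\Sigma$ has $\beta\leq\frac12$. The first step in the next proof is the classical link between critical points and volume ratio $\frac12$; compare \cite{MT}.

\begin{lemma}\label{lem topology}
Suppose that $\dim X=n-2$ and that $\Sigma$ is not small. Then at each regular point $x$ there is a blow-up whose fibers $F_l$ are homotopy equivalent to $M_{i_l}$.
\end{lemma}

\begin{proof}
Fix $0<a<b$. We first show that for large $i$ the function $d(x_i,\cdot)$ has no critical value in $[a,b]$. Otherwise a subsequence of critical points converges to some $q\neq x$. The definition of a critical point and Toponogov's theorem give, in the limit,
\begin{align}
d(x,y)^2\leq d(x,q)^2+d(q,y)^2\qquad\text{for all }y\in X. \nonumber
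\end{align}
Fix a segment from $x$ to $q$, of length $\ell$. If a ray $\gamma$ from $x$ makes angle $\alpha$ with it, then
\begin{align}
s^2\leq\ell^2+d(q,\gamma(s))^2\leq2\ell^2+s^2-2\ell s\cos\alpha\qquad\text{for all }s>0. \nonumber
\end{align}
So $\cos\alpha\leq0$. Thus the directions of all rays from $x$ lie in one closed hemisphere of the space of directions at $x$, which is $\Sph^{n-3}$.

For each $\xi\in\Sigma$ there is a ray $\gamma_\xi$ from $x$ with $\gamma_\xi(s)/s\to\xi$. To see this, take the half-line parallel to $\xi$ in a flat sector of $X$ containing $x$ and $\xi$. By angle comparison, $d_\Sigma(\xi,\xi')\leq\angle(\gamma_\xi,\gamma_{\xi'})$. So $\gamma_\xi'(0)\mapsto\xi$ is a well-defined $1$-Lipschitz map onto $\Sigma$. Hence $\Sigma$ is small, a contradiction.

We shall use the following elementary fact twice. Suppose that $A_1\subset A_2\subset A_3\subset A_4$, and that $A_1\to A_3$ and $A_2\to A_4$ are homotopy equivalences. Then all these inclusions are homotopy equivalences.

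Put $D=d(o,x)+1$. Take $i=i_l$ so large that $d(x_i,\cdot)$ has no critical value in $[r_l/2,3D+2]$. By the isotopy lemma \cite{Grove}, the fact applies to
\begin{align}
B_1(p_i)\subset B_{D+1}(x_i)\subset B_{2D+1}(p_i)\subset B_{3D+1}(x_i). \nonumber
\end{align}
Hence $B_{r_l}(x_i)\simeq B_{D+1}(x_i)\simeq B_1(p_i)\simeq M_i$. In the rescaled manifold $r_l^{-1}M_i$ the fact applies to $B_1\subset U_2\subset B_3\subset U_4$. This gives $B_{r_l}(x_i)\simeq U_2\simeq F_l$.
\end{proof}

\begin{cor}\label{cor contractible}
A collapsing conical sequence of contractible manifolds has mass $L\leq4\pi\omega_{n-2}$. If equality holds, then either $X$ splits off $\R^{n-3}$, or $X=(\R^m/\{\pm1\})\times\R^{n-2-m}$ with $m\geq2$.
\end{cor}

\begin{proof}
By Proposition \ref{prop cone} we may assume $\dim X=n-2$. No closed surface is contractible, so $\Sigma$ is small by Lemma \ref{lem topology}. Hence
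\begin{align}
L\leq8\pi\omega_{n-2}\,\beta\leq4\pi\omega_{n-2}. \nonumber
\end{align}
If equality holds, then $\beta=\frac12$, so the subset of the hemisphere that maps onto $\Sigma$ is dense. The map extends to the whole hemisphere, and therefore $\Sigma$ has radius at most $\frac\pi2$. Now apply (A3). When $m=1$ the cone splits off $\R^{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Consider the collapsing conical sequence formed by the rescalings of $M$.

(1) Suppose that $\mathrm{L}_M>4\pi\omega_{n-2}$. By Proposition \ref{prop cone}, $\dim X=n-2$ and $\beta>\frac12$, and some regular point $x$ has $\Theta(x)>4\pi$. Take the blow-up at $x$ given by Lemma \ref{lem topology}. Proposition \ref{prop closed} forces $\chi(F_l)=2$ for large $l$, so $M$ is homotopy equivalent to a $2$-sphere. Its soul $S$ is a closed manifold of the same homotopy type \cite{CG}, hence a $2$-sphere.

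As in the equality case of \cite{Xu3}, we next examine the normal holonomy of $S$. Fix $p\in S$, and let $H$ be the closure of the holonomy group of the normal bundle at $p$. It is connected because $S$ is simply connected. By Perelman's flat strip theorem \cite{Per}, the distance $d(\exp(s\nu),\exp(sh\nu))$ is bounded in $s$ for each normal vector $\nu$ and each $h$ that comes from a broken geodesic loop. Such $h$ are dense in $H$.

Every $\xi\in\Sigma$ is represented by a ray from $p$, and its direction $\nu_\xi$ is normal to $S$ \cite{CG}. Toponogov's theorem now gives
\begin{align}
d_X(\xi,\xi')\leq\min_{h\in H}\angle(h\nu_\xi,\nu_{\xi'}). \nonumber
\end{align}
So $\Sigma$ is a Lipschitz image of a subset of $\Sph^{n-3}/H$. Since $\dim\Sigma=n-3$, the connected group $H$ is trivial. By Strake's theorem \cite{Str}, trivial normal holonomy implies an isometric splitting $M=S^2\times N^{n-2}$.

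On such a product, the Gauss--Bonnet theorem for $S^2$ and (\ref{petrunin}) for $N$ give $\mathrm{L}_M=8\pi\omega_{n-2}\mathrm{V}_N$. In particular $\mathrm{V}_N>\frac12$.

(2) Now $M$ is diffeomorphic to $\R^n$. Write $M=N\times\R^l$, where $N$ contains no line. The asymptotic cone $X_N$ of $N$ contains no line either. Indeed, two rays from one point whose comparison angles tend to $\pi$ already form a line, by monotonicity of these angles. So $\R^l$ is the maximal Euclidean factor of $X=X_N\times\R^l$.

Suppose that $\mathrm{L}_M=4\pi\omega_{n-2}$. By Corollary \ref{cor contractible}, either $l\geq n-3$, which is our claim, or $X_N=\R^m/\{\pm1\}$ with $m\geq2$ and $\dim N=m+2$. We exclude the second case.

The soul of $N$ is a point, so $N$ is diffeomorphic to $\R^{m+2}$ and is simply connected at infinity. Outside a compact set, the distance $\rho$ from a fixed point of $N$ has no critical points, and so it is the projection of a topological product. Hence the annuli $A_r=\{r/2<\rho<2r\}$ are simply connected for large $r$.

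The link $\mathbb{RP}^{m-1}$ of $X_N$ contains a loop $c$ that is not contractible in $X_N\setminus\{o\}$. For large $r$, approximate $c$ by a broken geodesic loop in $r^{-1}A_r$, and fill this loop by a disc in $r^{-1}A_r$. Triangulate the disc finely, and send its vertices to $X_N$ by a Gromov--Hausdorff approximation. Their images lie in a fixed compact subset of the flat manifold $X_N\setminus\{o\}$, and adjacent vertices have close images. So the map extends over the edges and triangles. This contracts $c$ in $X_N\setminus\{o\}$, a contradiction.

Conversely, let $M=N^3\times\R^{n-3}$. Then $N$ is contractible and $\mathrm{V}_N=0$. By \cite{Xu3} we have $\mathrm{L}_N=8\pi(\chi(N)-\mathrm{V}_N)=8\pi$ and $\mathrm{L}_M/\omega_{n-2}=\mathrm{L}_N/\omega_1$. Therefore $\mathrm{L}_M=4\pi\omega_{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm small}]
Suppose that there are manifolds $M_i$ with $0<\mathrm{V}_{M_i}\to0$ and $\mathrm{L}_{M_i}>(4\pi+\epsilon)\omega_{n-2}$. A soul of positive dimension forces zero volume ratio (see \cite{Xu3}), so each $M_i$ is contractible. By (\ref{petrunin}) and Gromov's compactness theorem, we may assume that $\mathrm{L}_{M_i}\to L$ and that the asymptotic cones of the $M_i$ converge to a cone $X$. Their volume ratios tend to $0$, so $\dim X<n$.

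Scaling down each $M_i$ by a large enough factor, we obtain a collapsing conical sequence of contractible manifolds. Its mass is $L\geq(4\pi+\epsilon)\omega_{n-2}$, which contradicts Corollary \ref{cor contractible}.

Finally put $v(n)=\min\{v(n,\pi),\frac14\}$. If $0<\mathrm{V}_M\leq v(n)$, then
\begin{align}
\mathrm{L}_M\leq5\pi\omega_{n-2}<8\pi\omega_{n-2}(1-\mathrm{V}_M). \nonumber
\end{align}
If $\mathrm{V}_M=0$, then (\ref{xu 8pi}) follows from Theorem \ref{thm main}. Equality means that $M=S^2\times N$ with $\mathrm{V}_N=1$, that is, $N=\R^{n-2}$.
\end{proof}

\begin{thebibliography}{Cheng}

\bibitem[Ale]{Ale} S. Alesker, \emph{Some conjectures on intrinsic volumes of Riemannian manifolds and Alexandrov spaces}, Arnold Math. J. 4 (2018).

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).

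\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).

\bibitem[Che]{Cheng} H. Cheng, \emph{Unbounded normalized scalar curvature integrals in dimension four}, arXiv:2609.10323.

\bibitem[CV]{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935).

\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[Gro]{Grove} K. Grove, \emph{Critical point theory for distance functions}, Proc. Sympos. Pure Math. 54, Part 3 (1993).

\bibitem[GP]{GP} K. Grove and P. Petersen, \emph{Alexandrov spaces with maximal radius}, Geom. Topol. 26 (2022).

\bibitem[HaZ]{HZ} T. Hao and J. Zhu, \emph{A counterexample to Yau's conjectured asymptotic scalar-curvature integral bound}, arXiv:2609.06533.

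\bibitem[Hu]{Hu} Q. Hu, \emph{Scalar curvature growth on nonnegatively curved three-manifolds}, arXiv:2609.26717.

\bibitem[HuZ]{HuZ} Q. Hu and S. Zhang, \emph{Curvature integral on convex hypersurfaces}, arXiv:2610.03490.

\bibitem[HHL]{HHL} X. Hu, Z. Huang and Y. Liu, \emph{Scalar curvature distribution, collapse and mixed tangent cones under lower Ricci bounds}, arXiv:2612.27162.

\bibitem[Kir]{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[LP]{LP} N. Lebedeva and A. Petrunin, \emph{Curvature tensor of smoothable Alexandrov spaces}, Geom. Topol. 28 (2024).

\bibitem[LN]{LN} N. Li and A. Naber, \emph{Quantitative estimates on the singular sets of Alexandrov spaces}, Peking Math. J. 3 (2020).

\bibitem[LR]{LR} N. Li and X. Rong, \emph{Relatively maximum volume rigidity in Alexandrov geometry}, Pacific J. Math. 259 (2012).

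\bibitem[MT]{MT} V. B. Marenich and V. A. Toponogov, \emph{Open manifolds of nonnegative Ricci curvature with rapidly increasing volume}, Sibirsk. Mat. Zh. 26 (1985).

\bibitem[Per]{Per} G. Perelman, \emph{Proof of the soul conjecture of Cheeger and Gromoll}, J. Differential Geom. 40 (1994).

\bibitem[Pet1]{Pet1} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. 11 (2007).

\bibitem[Pet2]{Pet2} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009).

\bibitem[Str]{Str} M. Strake, \emph{A splitting theorem for open nonnegatively curved manifolds}, Manuscripta Math. 61 (1988).

\bibitem[Xu1]{Xu1} G. Xu, \emph{Integral of scalar curvature on non-parabolic manifolds}, J. Geom. Anal. 30 (2020).

\bibitem[Xu2]{Xu2} G. Xu, \emph{Integral of scalar curvature under volume collapse}, arXiv:2609.10160.

\bibitem[Xu3]{Xu3} G. Xu, \emph{Integral of scalar curvature: sharp asymptotic bounds and rigidity}, arXiv:2609.26357.

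\bibitem[Xu4]{Xu4} G. Xu, \emph{Integral of scalar curvature under volume non-collapse}, arXiv:2612.20365.

\bibitem[Yau]{Yau} S.-T. Yau, \emph{Open problems in geometry}, in: Chern---a great geometer of the twentieth century, International Press, 1992.

\end{thebibliography}

\end{document}
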